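# Dynamic Matching with One Patient Side

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much a matching platform loses when only one side of its market can wait. One supply agent and one demand agent arrive in each period, with types drawn from arbitrary distributions. Our benchmark is a clairvoyant planner who may keep agents on both sides waiting for up to $m$ periods. We show that a platform with no foresight, which matches every demand agent on arrival, can reproduce a $1-\varepsilon$ fraction of each of the planner's pairwise matching rates while holding $O(m\log(1/\varepsilon)\log(m/\varepsilon))$ supply agents. The bound does not depend on the number of types, their probabilities, or the payoffs, and it is optimal up to the logarithms. If only the planner's average wait is controlled, the answer changes. The welfare loss under one-sided backlog is then at most twice the square root of the loss under full backlog, and the square root cannot be improved. In particular, the diminishing returns to patience known for two types fail with three.

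## 1. Introduction

On many matching platforms only one side can wait. Drivers idle between trips, but riders expect a car at once. Transplant candidates stay on a list for years, but a donated organ lasts for hours. A designer needs to know what this imbalance costs, and whether the impatient side is worth persuading to wait.

Chen et al. (2026) study this question with two types on each side. They compare *one-sided backlog*, in which only supply waits, with the *full backlog* system of Baccara et al. (2020), in which both sides wait. When the two sides have the same type distribution, they find that making the first side patient gains at least as much as making the second side patient. They conclude that a planner should concentrate on securing one patient side. Their argument uses closed-form solutions of birth–death chains, and it leaves open whether this lesson holds in richer markets.

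Two obstacles stand in the way. The types may far outnumber the agents in stock, so the platform cannot keep a safety stock of each type. In addition, imbalances between supply and demand build up on many time scales, and each must be corrected at the right speed. We overcome both obstacles for arbitrary markets. Our contributions are as follows.

First, we prove that supply inventory substitutes for both demand patience and foresight (Theorem 1). Any clairvoyant schedule with waits of at most $m$ periods can be imitated, up to a factor $1-\varepsilon$ on every pair of types, with no demand waiting and a backlog of $O(m\log(1/\varepsilon)\log(m/\varepsilon))$. Imitating the schedule batch by batch requires a backlog of order $m/\varepsilon$. The difference matters because the losses at stake in a thick market are typically negative powers of $m$.

Second, we give an explicit policy. It measures how the clairvoyant planner responds to a supply shock, and it makes after each shock the adjustments that the planner would have made before it. It then turns the resulting fractional plan into matches by a search that never needs a particular type to be in stock.

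Third, we derive the welfare implications under linear waiting costs. If the waits in a two-sided system have exponential tails, one-sided backlog earns essentially the same payoff at a polylogarithmic multiple of the waiting cost scale (Proposition 1). With a continuum of qualities and smooth supermodular payoffs, one-sided backlog, full backlog and clairvoyance all lose $h^{2/3}$ up to logarithms, where $h$ is the unit waiting cost (Proposition 2).

Finally, we identify the limit of the lesson. With no restriction on waits, the one-sided loss is at most twice the square root of the full-backlog loss (Theorem 2). A three-type market attains this order. In that market one patient side gains nothing, while two gain almost everything (Proposition 3).

Throughout, $C$ denotes an absolute constant that may change from line to line, and logarithms are natural. The proofs are collected in the Online Appendix.

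## 2. Literature Review

Our work draws on four streams of literature.

#### Dynamic matching with few types.

Baccara et al. (2020) and Chen et al. (2026) solve two-type models exactly, and Hu and Zhou (2022) obtain structural results for more types. Kerimov et al. (2024) prove constant regret under a general position condition. For a fixed stock of supply and impatient demand, Banerjee et al. (2018) obtain optimal loss exponents under complete resource pooling, and Kanoria and Qian (2019) obtain losses inversely proportional to the stock. These guarantees depend on the network or on a nondegeneracy condition. Ours depends on neither.

#### Spatial and feature-based matching.

Kanoria (2021) studies our one-sided system with uniform types in a cube and distance costs. He finds the optimal order of the cost in dimensions $d\ge2$, and determines it up to a logarithm on the line. Kanoria (2026) gives a near-clairvoyant policy for the line. These papers are the closest to ours. They are sharper in their geometric settings, whereas we establish near-clairvoyance in every market.

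When all supply is present at the outset, Gupta et al. (2019) and Chen et al. (2023) place the real demand agent among simulated ones and solve a static matching. This idea goes back to Hartline et al. (2011), and we use it for Theorem 2.

#### Online policies and hindsight.

With abandonment, and equal patience for the policy and its benchmark, the known guarantees are constant fractions of the optimum (Aouad and Sarıtaç 2022). Against an omniscient benchmark, one half is tight in general (Arnosti et al. 2026). Approximating the online optimum closely is NP-hard even when demand has no patience (Yan and Varma 2026). Spencer et al. (2014) show how valuable foresight can be in a single queue. In graphical load balancing, Bansal and Feldheim (2022) and Okechukwu (2026) keep imbalances polylogarithmic in the number of bins on well-connected graphs. To our knowledge, no earlier result compares an impatient-demand policy with a two-sided clairvoyant planner uniformly over markets.

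#### Probabilistic tools.

Our search procedure is the soft local time construction of Popov and Teixeira (2015), also known as the Poisson functional representation (Li and El Gamal 2018). We bound the planner's responses by an entropy argument of the kind used by Impagliazzo et al. (2014) for Chang's inequality.

## 3. Model

Supply types lie in a finite set $\mathcal X$ and demand types in a finite set $\mathcal Y$. In period $t$, a supply agent of type $X_t\sim\mu$ and a demand agent of type $Y_t\sim\nu$ arrive. All types are independent, and $\mu$ and $\nu$ have full support. A match pays $r(x,y)\in[0,1]$, and each waiting agent costs $h>0$ per period. We impose no other structure on $r$.

Under **one-sided backlog (OB)**, supply waits until matched, and demand is matched on arrival or lost. Under **full backlog (FB)**, both sides wait until matched. Under **no backlog (NB)**, each arriving pair is matched at once. Policies may randomize but cannot see future types.

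An OB policy has *backlog $N$* if it lets the first $N$ demand agents go and matches every later one. It then carries exactly $N$ supply agents from one period to the next.

**Definition 1 (Schedule).** A schedule on a horizon $T$ is a random permutation $\sigma$ of $\{1,\dots,T\}$, which may depend on all $2T$ types. Demand agent $t$ is matched with supply agent $\sigma(t)$, and the *wait* of this pair is $|\sigma(t)-t|$. The schedule has *patience $m$* if no wait exceeds $m$. Its *rates* are
$$\gamma(x,y)=\frac1T\sum_{t=1}^T\mathbb P(X_{\sigma(t)}=x,\ Y_t=y).$$

The welfare of a schedule is its expected average payoff minus $h$ times its expected average wait. Let $W_{CL}$ be the supremum over all horizons and schedules. Let $W_{OB}$, $W_{FB}$ and $W_{NB}$ be the optimal long-run average welfare in the three systems. Long-run averages are lower limits of expected averages.

Stopping an FB policy at $T$ and pairing the remaining agents gives a schedule, so $W_{FB}\le W_{CL}$. The first best $W^*$ is the largest expected payoff of a coupling of $\mu$ and $\nu$. The *loss* of a system is $\Delta=W^*-W$.

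## 4. Transferring Patience Across Sides

### 4.1. Main Result

**Theorem 1 (Patience Transfer).** *For every market, every schedule with patience $m\ge1$ and rates $\gamma$, and every $\varepsilon\in(0,1/2]$, there is an OB policy with backlog*
$$N\le C\,m\log(1/\varepsilon)\log(m/\varepsilon)$$
*that matches each pair of types $(x,y)$ at a long-run rate of at least $(1-\varepsilon)\gamma(x,y)$.*

Because the guarantee holds pair by pair, the policy earns a $1-\varepsilon$ fraction of the schedule's payoff for every nonnegative payoff function at once. By symmetry, either side can be chosen as the patient one.

The factor $m$ is necessary. Take $m$ equally likely types on each side and $r(x,y)=\mathbf 1\{x=y\}$. Clearing the market every $m$ periods earns at least $(1-1/e)^2$ per period, while backlog $N$ earns at most $(N+1)/m$.

### 4.2. The Planner's Response to a Shock

We prove Theorem 1 for a slightly larger class of schedules. A *cyclic schedule* arranges the periods in $Q\ge3$ blocks $B_j$, $j\in\mathbb Z_Q$, of $m$ periods each. It matches agents only within a block or across cyclically adjacent blocks. Concatenating $3m$ independent copies of a schedule with patience $m$ gives a cyclic schedule with the same rates.

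We make two modifications. We rotate the cycle by a uniformly random number of blocks, so that the joint law of the types and the matching is invariant under block shifts. With probability $\varepsilon$, we also replace the matching by the identity. The new rates satisfy $\bar\gamma\ge(1-\varepsilon)\gamma$.

For functions on $\mathcal X$ and on $\mathcal X\times\mathcal Y$, write
$$\langle f,f'\rangle=\sum_x\mu(x)f(x)f'(x),\qquad \operatorname{div}f(x)=\sum_y\nu(y)f(x,y).$$
Each demand agent has at most $3m$ possible partners. Hence the density $g(x,y)=\bar\gamma(x,y)/(\mu(x)\nu(y))$ satisfies
$$\varepsilon\le g\le3m,\qquad \langle g(\cdot,y),1\rangle=1,\qquad \operatorname{div}g=1.\tag{1}$$

A *shock* is a function $\xi$ on $\mathcal X$ with $\langle\xi,1\rangle=0$. Let $I_k(x)$ be the number of type-$x$ supply agents in $B_k$ matched into $B_{k+1}$, minus the number in $B_{k+1}$ matched into $B_k$. Define
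$$K_j\xi(x,y)=\frac{1}{m\mu(x)\nu(y)}\sum_{i\in B_{-j}}\sum_{t\in B_0}\mathbb E\big[\xi(X_i)\mathbf 1\{X_{\sigma(t)}=x,\,Y_t=y\}\big],$$
$$H_j\xi(x)=\frac1{m\mu(x)}\sum_{i\in B_{-j}}\mathbb E\big[\xi(X_i)I_0(x)\big].$$
These are the first-order changes in the planner's matches and inventory $j$ blocks after the supply distribution is tilted in the direction $\xi$. Negative $j$ corresponds to anticipation.

To measure their size, put $\operatorname{Ent}(\varphi)=\langle1+\varphi,\log(1+\varphi)\rangle$ whenever $1+\varphi$ is a probability density with respect to $\mu$.

**Definition 2 (Response).** For $\lambda\ge1$, a response of order $\lambda$ at $x$ is a family of linear functionals
$$\ell_j(\xi)=\alpha_j\xi(x)+m\langle\xi,\varphi_j\rangle,\qquad j\in\mathbb Z_Q,$$
with $\alpha_j\ge0$, $\sum_j\alpha_j\le1$ and $\sum_j\operatorname{Ent}(\varphi_j)\le\lambda/m$.

**Lemma 1.** *Let $\Lambda=\log(3m/\varepsilon)$.*

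*(i) For every shock $\xi$, we have $\langle K_j\xi(\cdot,y),1\rangle=0$ and*
$$H_j\xi-H_{j-1}\xi=\mathbf 1\{j=0\}\,\xi-\operatorname{div}K_j\xi .$$

*(ii) The functionals $\xi\mapsto K_j\xi(x,y)/g(x,y)$ form a response of order $\Lambda$ at $x$. The functionals $\xi\mapsto H_j\xi(x)$ are the difference of two responses of order $1$ at $x$.*

Part (i) says that the response leaves each demand type's total matching rate unchanged and conserves supply. Part (ii) says that it is small, because any one decision of the planner carries little information about the arrivals.

The platform cannot anticipate, so we fold the response in time. With $|j|$ the cyclic distance from $0$, set
$$K^+_\tau=\sum_{j:\,|j|=\tau}K_j,\qquad H^+_\tau\xi=\xi-\sum_{i=0}^{\tau}\operatorname{div}K_i^+\xi,\qquad\tau\ge0 .$$
Thus $H^+_\tau\xi$ is what remains of a shock after the folded response has acted for $\tau+1$ steps.

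**Lemma 2 (Folding).** *We have $H^+_\tau=H_\tau-H_{-\tau-1}$ for $\tau<\lfloor Q/2\rfloor$, and $H_\tau^+=0$ otherwise.*

The folded response therefore absorbs every shock completely, and the inventory it needs is controlled by the planner's own.

### 4.3. The Frontier Policy

Let $a=\log(1/\varepsilon)$. For absolute constants $C_1$ and $C_2$ chosen in Appendix C, let
$$n=\lceil C_1m\Lambda^2a\rceil,\qquad N_0=\lceil C_2m\Lambda a\rceil,\qquad J=\lceil N_0/\varepsilon\rceil .$$
The policy has backlog $N=7N_0$ and works as follows.

1. **Epochs.** Time is divided into epochs of $6N_0+J$ periods. The $N$ agents waiting at the start of an epoch are *spares*. The first $6N_0$ demand agents receive spares. The remaining $J$ are *requests*, and we relabel their types $Y_1,\dots,Y_J$. Consecutive groups of $n$ requests form *rounds* $b=1,2,\dots$.

2. **Heights.** The platform privately draws a unit-rate Poisson process and assigns its $i$th point, as a *height*, to the $i$th supply agent of the epoch. We continue this sequence past the epoch with fictitious agents. The pairs (type, height) form a Poisson process $\Pi$ with intensity $\mu\otimes\mathrm{Leb}$. The platform also draws an independent copy $\Pi'$ of *dummy* points.

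3. **Search.** The platform keeps a *frontier* $F_s(x)$, with $F_0=0$ and mean height $S_s=\langle F_s,1\rangle$. Request $s$ in round $b$ raises the frontier at each $x$ at speed $g_b(x,Y_s)$ until it meets a point. It searches $\Pi$ at heights up to the *ceiling* $S_{s-1}+N_0$, and $\Pi'$ above the ceiling. If the search takes time $E_s$, then
$$F_s=F_{s-1}+E_s\,g_b(\cdot,Y_s).$$
The request receives the agent found, or a spare if the point is a dummy.

4. **Feedback.** Request $s$ generates the shock
$$\zeta_s=(\operatorname{div}g_b-1)-E_s\big(g_b(\cdot,Y_s)-1\big),$$
and $\xi_b$ is the sum of these shocks over round $b$. The target for round $b$ is
$$\hat g_b=g+\frac1n\sum_{c<b}K^+_{b-1-c}\,\xi_c=:g\,(1+u_b).\tag{2}$$
Let $v_b$ be $u_b$ clipped to $[-\frac12,\frac12]$. The speeds are $g_b=g(1+v_b)/Z_b$, where $Z_b(y)$ is chosen so that $\langle g_b(\cdot,y),1\rangle=1$.

5. **Stopping.** Let $U_s$ be the number of points of $\Pi$ below the ceiling of request $s$ that no earlier request has found. If $U_s>6N_0$, or if a spare is needed and none is left, the platform stops. It then matches arbitrarily for the rest of the epoch.

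The policy uses no future information. The platform can compute $U_s$ from the heights and the earlier searches. If $U_s\le6N_0$, at most $6N_0+s-1$ agents lie below the ceiling, so all of them have arrived.

For the analysis, we let Steps 3 and 4 run on after a stop. Let $\mathcal F_s$ record the types of the first $s$ requests, the regions they searched, and the points they found. Let $O_s$ be the $\mu\otimes\mathrm{Leb}$ volume they searched in $\Pi'$.

**Lemma 3 (Search).** *Given $\mathcal F_{s-1}$ and $Y_s=y$, the time $E_s$ is a unit exponential, and independently the point found has type $x$ with probability $\mu(x)g_b(x,y)$. Given $\mathcal F_{s-1}$, the count $U_s$ is Poisson with mean $N_0+O_{s-1}$. Moreover, $\mathbb EO_J$ equals the expected number of dummy points found.*

Each request thus draws its partner from exactly the intended distribution, however rare the individual types are. What remains is to keep the frontier below the ceiling.

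**Lemma 4 (Stability).** *For all $b$, $s\le J$, $x$ and $y$:*

*(i) $g_b\le3g$ and $\mathbb E|g_b(x,y)-\hat g_b(x,y)|\le4\varepsilon^4g(x,y)$;*

*(ii) $\mathbb P\big(F_s(x)>S_s+N_0/2\big)\le33\varepsilon^3$.*

The lemma controls one type at a time. The policy tolerates local failures, so we never take a union bound over types. This is why their number does not appear in Theorem 1.

## 5. Impacts of Patience

### 5.1. Comparison When Long Waits Are Rare

Theorem 1 extends to schedules that occasionally exceed their patience.

**Proposition 1 (Short Waits).** *Let $\varepsilon\le1/2$. Suppose a schedule has expected average payoff $R$, and the expected fraction of its waits that exceed $m$ is at most $\varepsilon^2/m$. Then*
$$W_{OB}\ge R-7\varepsilon-C\,h\,m\log(1/\varepsilon)\log(m/\varepsilon).$$

For example, let $h\le1/2$ and $w\ge1$. Suppose that for every $k$, the expected fraction of waits above $kw$ is at most $2e^{-k}$. Taking $\varepsilon=h$ and $m=\lceil8w\log(2w/h)\rceil$ gives
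$$W_{OB}\ge R-Chw\log^3(2w/h).$$

We next apply these results to a continuum of vertically differentiated types. The definitions of Section 3 carry over unchanged.

**Proposition 2 (Continuum of Qualities).** *Let both sides be uniform on $[0,1]$. Let $r$ be twice continuously differentiable with $r_{xy}>0$ on $[0,1]^2$. As $h\to0$, each of $\Delta_{OB}$, $\Delta_{FB}$ and $\Delta_{CL}$ is $\Omega(h^{2/3})$ and $O\big(h^{2/3}\log^{7/3}(1/h)\big)$.*

In these markets, neither a second patient side nor perfect foresight changes the exponent of the loss.

### 5.2. Comparison Under Arbitrary Waits

A bound on the average wait alone gives a weaker guarantee.

**Theorem 2 (Square-Root Law).** *In every market, $\Delta_{OB}\le2\sqrt{\Delta_{CL}}\le2\sqrt{\Delta_{FB}}$.*

The next example shows that the square root is necessary, even under the structural assumptions of the two-type comparison.

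**Proposition 3 (Increasing Returns to Patience).** *Let both sides have types $0,1,2$ with probabilities $\frac12,\frac12-p,p$, where $0<p<1/16$. Let $h=p/2$, and let*
$$r(x,y)=\tfrac12\mathbf 1\{x=2,\,y\ge1\}+\tfrac12\mathbf 1\{y=2,\,x\ge1\},$$
*which is symmetric, increasing and supermodular. Then*
$$W^*=p,\qquad W_{OB}=W_{NB}=p/2,\qquad W_{FB}\ge p-8p^2 .$$
*In particular, $\Delta_{OB}\ge\sqrt{\Delta_{FB}/32}$.*

Proposition 8 of Chen et al. (2026) therefore does not extend to three types. A full backlog system can open a queue only when a valuable agent appears. A one-sided system must pay for its stock in every period. In Theorem 1, that stock is comparable to the planner's longest wait, which can far exceed the average wait.

## 6. Conclusion

When waits are short, one patient side is nearly as good as two patient sides with perfect foresight, in every market. When only the average wait is small, the second side can matter, and the worst case follows a square-root law.

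Three questions remain. We do not know whether the logarithms in Theorem 1 are needed, or whether a backlog of $O(m)$ can match the planner with no loss at all. We have not studied how to compute the planner's responses efficiently. Our results also concern a centralized platform, and it is open how far the coordination result of Chen et al. (2026) extends beyond two types.

---

# Online Appendix

### A. Proofs of Lemmas 1 and 2

*Lemma 1(i).* The first identity holds because $\mathbb E[\xi(X_i)\mathbf 1\{Y_t=y\}]=0$. For the second, counting type-$x$ agents gives
$$I_0(x)-I_{-1}(x)=\sum_{s\in B_0}\mathbf 1\{X_s=x\}-\sum_{t\in B_0}\mathbf 1\{X_{\sigma(t)}=x\}.$$
Multiply by $\sum_{i\in B_{-j}}\xi(X_i)/(m\mu(x))$ and take expectations. By shift invariance, the left side becomes $H_j\xi(x)-H_{j-1}\xi(x)$. The right side becomes $\mathbf 1\{j=0\}\xi(x)-\operatorname{div}K_j\xi(x)$.

*Lemma 1(ii).* Condition on $X_s=x$, and possibly also on $Y_t=y$. The other supply types remain i.i.d. Let $A$ be an event of conditional probability $\pi>0$. For $i\ne s$, let $1+\psi_i$ be the $\mu$-density of $X_i$ when we also condition on $A$, and put $\psi_s=0$. Under the original conditioning,
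$$\mathbb E[\xi(X_i)\mathbf 1_A]=\pi\big(\mathbf 1\{i=s\}\xi(x)+\langle\xi,\psi_i\rangle\big),\qquad\sum_i\operatorname{Ent}(\psi_i)\le\log(1/\pi).\tag{A.1}$$
The inequality holds for two reasons. Conditioning on $A$ changes the joint law by relative entropy at most $\log(1/\pi)$. Relative entropy with respect to a product measure is superadditive.

For $K_j$, apply (A.1) to $A=\{\sigma(t)=s\}$ with $t\in B_0$, and write $\pi_{st}$ and $\psi_i^{st}$ for the resulting quantities. At most $3m^2$ of the $\pi_{st}$ are positive, and they sum to $mg$, where $g=g(x,y)$. We obtain $K_j\xi(x,y)/g=\alpha_j\xi(x)+m\langle\xi,\varphi_j\rangle$ with
$$\alpha_j=\sum_{t\in B_0}\sum_{s\in B_{-j}}\frac{\pi_{st}}{mg},\qquad\varphi_j=\sum_{s,t}\frac{\pi_{st}}{mg}\cdot\frac1m\sum_{i\in B_{-j}}\psi_i^{st}.$$
Here $\sum_j\alpha_j=1$, and $\varphi_j$ is a convex combination of the $\psi_i^{st}$. Convexity of $\operatorname{Ent}$, followed by Jensen's inequality and (1), gives
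$$\sum_j\operatorname{Ent}(\varphi_j)\le\frac1m\sum_{s,t}\frac{\pi_{st}}{mg}\log\frac1{\pi_{st}}\le\frac1m\log\frac{3m^2}{mg}\le\frac\Lambda m .$$

For $H_j$, write $I_0(x)$ as a sum over $s\in B_0$ minus a sum over $s\in B_1$ of $\mathbf 1\{X_s=x\}\mathbf 1_{A_s}$. Here $A_s$ is the event that $s$ is matched across the boundary between these two blocks. By (A.1), each of the two sums contributes a functional of the required form, with
$$\alpha_j=\frac1m\sum_s\pi_s\mathbf 1\{s\in B_{-j}\},\qquad\varphi_j=\frac1{m^2}\sum_s\pi_s\sum_{i\in B_{-j}}\psi_i^s .$$
The weights in $\varphi_j$ total at most one. Hence $\sum_j\alpha_j\le1$ and $\sum_j\operatorname{Ent}(\varphi_j)\le m^{-2}\sum_s\pi_s\log(1/\pi_s)\le1/m$.

*Lemma 2.* Sum the second identity of Lemma 1(i) over $|j|\le\tau$. If $\tau<\lfloor Q/2\rfloor$, the left side telescopes to $H_\tau\xi-H_{-\tau-1}\xi$. Otherwise the sum runs over the whole cycle, and the left side vanishes. In both cases the right side is $H^+_\tau\xi$. $\square$

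### B. Proof of Lemma 3

We show by induction that, given $\mathcal F_s$, the unsearched parts of $\Pi$ and $\Pi'$ are independent Poisson processes with their original intensities.

The ceiling and speeds of request $s$ are determined by $\mathcal F_{s-1}$ and $Y_s$. For each $x$, the request therefore searches a fresh Poisson process of rate $\mu(x)$ above $F_{s-1}(x)$. The times needed to meet a point of each type are independent exponentials with rates $\mu(x)g_b(x,y)$, which sum to one. This gives the joint law of $E_s$ and the type found. The strong Markov property at time $E_s$ completes the induction.

Request $s$ searches a volume $E_s=S_s-S_{s-1}$. The ceilings increase, so the volume $S_{s-1}-O_{s-1}$ already searched in $\Pi$ lies below the current ceiling $S_{s-1}+N_0$. The unsearched volume of $\Pi$ below that ceiling is therefore $N_0+O_{s-1}$, which gives the law of $U_s$.

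Finally, the searched volume of $\Pi'$ is the compensator of the number of dummy points found, so the two have the same mean. $\square$

### C. Proof of Lemma 4

Since $Z_b\in[\frac12,\frac32]$, we have $g_b\le3g$. By (1),
$$g_b\le9m,\qquad\operatorname{div}g_b\le3.\tag{C.1}$$
By Lemma 3, $\mathbb E[\zeta_s\mid\mathcal F_{s-1}]=0$.

**Step 1: Concentration.** Let $(\ell_j)$ be a response of order $\lambda$ at $x$. Call $M=\sum\ell_j(\zeta_s)$ an *admissible sum of order $\lambda$* if it runs over a deterministic set of pairs $(j,s)$ in which each $s$ appears at most once and each $j$ at most $n$ times. We claim that
$$\mathbb Ee^{\theta M}\le\exp(C\theta^2nm\lambda^2)\qquad\text{for }|\theta|\le1/(74m\lambda).\tag{C.2}$$

Fix a pair $(j,s)$ and condition on $\mathcal F_{s-1}$. Then $\ell_j(\zeta_s)$ is the centered version of $-E_sw(Y_s)$, where
$$w(y)=\alpha_j\big(g_b(x,y)-1\big)+m\langle g_b(\cdot,y),\varphi_j\rangle .$$
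Put $\kappa_j=\operatorname{Ent}(\varphi_j)\le\lambda/m$. Split $\varphi_j=\varphi'+\varphi''$, where $\varphi''=\varphi_j\mathbf 1\{\varphi_j>1\}$. For $z\ge-1$,
$$(1+z)\log(1+z)-z\ge\tfrac13\min(z^2,|z|).$$
Hence $\langle\varphi',\varphi'\rangle\le3\kappa_j$ and $\langle\varphi'',1\rangle\le3\kappa_j$. Using (C.1), with moments taken over $y\sim\nu$, we bound the three parts of $w$:

- $g_b(x,y)-1$ has absolute value at most $9m$ and second moment at most $36m$.
- $\langle g_b(\cdot,y),\varphi'\rangle$ has absolute value at most $1$. By Jensen's inequality, its second moment is at most $\langle\operatorname{div}g_b,(\varphi')^2\rangle\le9\kappa_j$.
- $\langle g_b(\cdot,y),\varphi''\rangle$ lies in $[0,27\lambda]$ and has mean at most $9\kappa_j$. Its second moment is therefore at most $243\lambda\kappa_j$.

Thus $|w|\le37m\lambda$ and $\mathbb Ew^2\le C(m\alpha_j^2+m^2\lambda\kappa_j)$. When $|\theta w|\le1/2$,
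$$\mathbb Ee^{-\theta E_sw}=\mathbb E\frac1{1+\theta w}\le1-\theta\,\mathbb Ew+2\theta^2\,\mathbb Ew^2 .$$
So the centered variable has conditional moment generating function at most $\exp(2\theta^2\mathbb Ew^2)$. The bounds on $\mathbb Ew^2$ are deterministic and sum to at most $Cnm\lambda^2$. Conditioning successively proves (C.2).

**Step 2: Part (i).** At most two indices $j$ share a value of $|j|$. By (2) and Lemma 1(ii), $nu_b(x,y)$ is therefore the sum of two admissible sums of order $\Lambda$. By (C.2) and the Cauchy–Schwarz inequality,
$$\mathbb Ee^{\pm tu_b}\le\exp(Ct^2m\Lambda^2/n)\qquad\text{for }0\le t\le n/(Cm\Lambda).$$
Take $t=20a$, and choose $C_1$ so large that $t$ is in this range and the right side is at most $e^a$. Then
$$\mathbb E|u_b-v_b|=\mathbb E\big(|u_b|-\tfrac12\big)^+\le t^{-1}\,\mathbb Ee^{t(|u_b|-1/2)}\le2e^{-9a}\le\varepsilon^4 .$$

By Lemma 1(i), $\langle\hat g_b(\cdot,y),1\rangle=1$. Hence $|Z_b(y)-1|\le\langle g(\cdot,y),|u_b-v_b|(\cdot,y)\rangle$, which has mean at most $\varepsilon^4$. Part (i) follows from
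$$|g_b-\hat g_b|\le g\,|u_b-v_b|+3g\,|Z_b-1| .$$

**Step 3: Part (ii).** Let $D_s=S_s-F_s$. For request $s$ in round $b$,
$$D_s-D_{s-1}=\zeta_s-(\operatorname{div}g_b-1).$$
Define $\hat D_s$ by the same recursion with $\operatorname{div}\hat g_b$ in place of $\operatorname{div}g_b$, keeping the same $\zeta_s$. By part (i) and $J\le2N_0/\varepsilon$,
$$\mathbb E|D_s(x)-\hat D_s(x)|\le4\varepsilon^4J\le8\varepsilon^3N_0 .$$
By Markov's inequality, this difference exceeds $N_0/4$ with probability at most $32\varepsilon^3$.

Put $G_b=\sum_{c<b}H^+_{b-1-c}\xi_c$, with $G_0=\xi_0=0$. By (2) and the definition of $H^+$,
$$G_b=G_{b-1}+\xi_{b-1}-n(\operatorname{div}\hat g_b-1).$$
By induction, for $s=(b-1)n+k$ with $0\le k\le n$,
$$\hat D_s=\Big(1-\frac kn\Big)(G_{b-1}+\xi_{b-1})+\frac knG_b+\sum_{i=(b-1)n+1}^{s}\zeta_i .$$

By Lemmas 2 and 1(ii), each $G_b(x)$ is a signed sum of four admissible sums of order $1$. Evaluation at $x$ is itself a response of order $1$. Hence $\hat D_s(x)$ combines at most ten such sums with coefficients in $[-1,1]$. By (C.2) and Hölder's inequality,
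$$\mathbb Ee^{-\theta\hat D_s(x)}\le\exp(C\theta^2nm)\qquad\text{for }0\le\theta\le1/(740m).$$
Taking $\theta=1/(740m\Lambda)$ gives
$$\mathbb P\big(\hat D_s(x)<-N_0/4\big)\le\exp(CC_1a-C_2a/2960).$$
Choose $C_2\ge72$ so large that this is at most $\varepsilon^4$. Adding the two probabilities proves part (ii). $\square$

### D. Proof of Theorem 1

Fix a request $s$ and types $(x,y)$, and abbreviate $\bar\gamma=\bar\gamma(x,y)$. Let $A$ be the event that $Y_s=y$ and the point found has type $x$. The shocks have mean zero, so $\mathbb E\hat g_b=g$. Lemmas 3 and 4(i) then give
$$\mathbb P(A)\ge(1-4\varepsilon^4)\bar\gamma,\qquad\mathbb P(A\mid\mathcal F_{s-1})\le3\bar\gamma .$$
We bound the three ways in which $A$ can occur without producing an $(x,y)$ match.

*The point is a dummy.* Let $L=4a$. Call the request *regular* if $E_s\le L$ and $F_{s-1}\le S_{s-1}+N_0/2$ at the type found. Since $9mL\le N_0/2$, a regular request finds a point below its ceiling, which is a point of $\Pi$. By Lemmas 3 and 4(ii),
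$$\mathbb P(A,\text{ not regular})\le3\bar\gamma(\varepsilon^4+33\varepsilon^3)\le102\varepsilon^3\bar\gamma .$$
Summing over types and requests, the expected number of dummy points found is at most $204\varepsilon^2N_0$. By Lemma 3, the same bound holds for $\mathbb EO_J$.

*The spares have run out.* This requires more than $N_0$ dummy points among the earlier requests. That event lies in $\mathcal F_{s-1}$ and has probability at most $204\varepsilon^2$. Its intersection with $A$ has probability at most $612\varepsilon^2\bar\gamma$.

*Some $U_i$ with $i\le s$ exceeds $6N_0$.* A Poisson variable with mean at most $2N_0$ is at least $6N_0$ with probability at most $e^{-2N_0}$. By Lemma 3 and $N_0\ge4a$,
$$\mathbb P\Big(\max_{i\le J}U_i\ge6N_0\Big)\le\mathbb P(O_J>N_0)+Je^{-2N_0}\le205\varepsilon^2 .$$

If $A$ occurs and the request is regular, then $\Pi$ has a type-$x$ point at a height in
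$$\big(F_{s-1}(x),\ F_{s-1}(x)+3Lg(x,y)\big].$$
Deleting that point leaves the first $s-1$ searches unchanged and lowers each $U_i$, $i\le s$, by at most one.

We now use the Mecke equation (Last and Penrose 2017, Theorem 4.1). For nonnegative $f$, it states that $\mathbb E\sum_{z\in\Pi}f(z,\Pi)=\int\mathbb Ef(z,\Pi+\delta_z)\,dz$, where $dz$ is the intensity measure. Since $Y_s$ is independent of $\Pi$, $\Pi'$ and the earlier requests, we obtain
$$\mathbb P\Big(A,\text{ regular},\ \max_{i\le s}U_i>6N_0\Big)\le\nu(y)\mu(x)\cdot3Lg(x,y)\cdot205\varepsilon^2\le C\varepsilon\bar\gamma .$$

Outside these three events, $A$ produces an $(x,y)$ match. Each request therefore produces one with probability at least $(1-C\varepsilon)\bar\gamma$. Requests make up a fraction $J/(J+6N_0)\ge1-6\varepsilon$ of each epoch, and every epoch uses fresh arrivals. The long-run rate is thus at least $(1-C\varepsilon)\gamma(x,y)$. Replacing $\varepsilon$ by $\varepsilon/C$ changes $N=7N_0$ by at most a constant factor, which proves the theorem. $\square$

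### E. Proof of Proposition 1

Let $Q=\lceil1/\varepsilon\rceil+1$, so that $3\le Q\le2/\varepsilon$. Concatenate $Qm$ independent copies of the schedule, cut them into segments of $Qm$ periods, and choose a segment uniformly.

The expected number of its agents whose pair waits more than $m$ is at most $2Q\varepsilon^2\le4\varepsilon$. If there is such an agent, use the identity matching on the segment.

Otherwise, keep the pairs that lie inside the segment. The remaining agents are equally many on the two sides, at most $2m$ on each, and they lie in the first or last block. These two blocks are cyclically adjacent, so pairing the remaining agents arbitrarily gives a cyclic schedule.

The expected average payoff of this schedule is at least $R-4\varepsilon-2/Q\ge R-6\varepsilon$. Appendix D proves Theorem 1 for cyclic schedules. Applying it and subtracting the waiting cost $hN$ gives the result. $\square$

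### F. Proof of Proposition 2

Constants in this proof may depend on $r$. Let $P(x)=\int_0^xr_x(z,z)\,dz$. Then
$$P(x)-P(y)+r(y,y)-r(x,y)=\int_y^x\!\!\int_y^zr_{xy}(z,z')\,dz'\,dz ,$$
which lies between two positive multiples of $(x-y)^2$. Hence the identity coupling is first best, and the payoff loss of any coupling is of order $\mathbb E(X-Y)^2$.

*Upper bound.* We use the theorem of Leighton and Shor (1989). For a large square number $T$, with probability at least $1-1/T$, a sample of $T$ uniform points in the unit square can be matched to the regular grid with all distances $O(T^{-1/2}\log^{3/4}T)$.

On each side, give agent $i$ the $i$th order statistic of $T$ independent uniforms as a second coordinate. The resulting points form a uniform sample of the square. By the Dvoretzky–Kiefer–Wolfowitz inequality (Massart 1990), all second coordinates are within $\sqrt{\log T/T}$ of $i/T$, except with probability $O(T^{-2})$.

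Match the two samples through the grid, and use the identity on the exceptional events. This gives a schedule with patience $O(T^{1/2}\log^{3/4}T)$ and payoff loss $O(T^{-1}\log^{3/2}T)$.

Round the types to a grid of mesh at most $h$, which changes payoffs by $O(h)$. Apply Theorem 1 with $\varepsilon=h$ and $T$ of order $h^{-2/3}\log^{-5/6}(1/h)$. This gives the bound for OB. An FB policy can imitate this policy at twice the waiting cost by letting the first $N$ demand agents wait forever. Finally, $\Delta_{CL}\le\Delta_{FB}$.

*Lower bound.* Consider a schedule with expected average wait $w$. In expectation, at least half of its pairs wait at most $2w$. Let $d=1/(8(4w+1))$. A given demand agent has a supply agent within $2w$ periods and within distance $d$ in type with probability at most $1/4$. So at least a quarter of the pairs differ by more than $d$.

The loss is therefore $\Omega\big((w+1)^{-2}+hw\big)=\Omega(h^{2/3})$. This bounds $\Delta_{CL}$, and hence $\Delta_{FB}$.

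For OB, stop a policy at $T$ and pair its lost demand agents with its waiting supply agents. The backlog always equals the number of demand agents lost so far. The resulting schedule therefore has at most twice the policy's total wait, which gives $\Delta_{CL}\le2\Delta_{OB}$. $\square$

### G. Proof of Theorem 2

Let $V_k$ be the expected average payoff of the best matching between $k$ i.i.d. supply agents and $k$ i.i.d. demand agents.

Consider the following OB policy with backlog $k-1$. It places the arriving demand agent at a uniformly random position among $k-1$ simulated ones. It computes a best matching of this list with the $k$ supply agents present, and gives the real demand agent her partner.

Given the supply types, the list is i.i.d. and independent of the position, so the partner is uniformly distributed. The remaining supply types therefore stay i.i.d., and the policy earns $V_k$ per period. Thus
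$$W_{OB}\ge V_k-(k-1)h .$$

Now take a schedule with expected average payoff $W^*-\delta$ and expected average wait $w$. Concatenate many copies of it and cut them into segments of length $k$ at a uniformly random offset. A pair with wait $d$ is split with probability at most $d/k$. The unsplit pairs of a full segment extend to a perfect matching of that segment. Letting the number of copies grow gives
$$V_k\ge W^*-\delta-w/k .$$
With $k=\max\{1,\lceil\sqrt{w/h}\rceil\}$, we obtain $\Delta_{OB}\le\delta+2\sqrt{hw}$.

If $\delta+hw\le1/4$, then
$$\big(\delta+2\sqrt{hw}\big)^2=\delta\big(\delta+4\sqrt{hw}\big)+4hw\le4(\delta+hw).$$
Otherwise $\Delta_{OB}\le1\le2\sqrt{\delta+hw}$. In both cases $\Delta_{OB}\le2\sqrt{\delta+hw}$. Taking the infimum over schedules proves the theorem. $\square$

### H. Proof of Proposition 3

We have $r(x,y)\le\frac12\mathbf 1\{x=2\}+\frac12\mathbf 1\{y=2\}$, with equality when $x=y$. Hence $W^*=p$. Direct calculation gives $W_{NB}=p/2$, and OB can imitate NB.

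For any OB policy, let $\tau$ be the first period in which a demand agent is lost. Before $\tau$, all pairs are matched on arrival. After $\tau$, the waiting cost is at least $h$ per period. Total welfare over $T$ periods is therefore at most
$$1+\sum_{t\le\min(\tau,T)}r(X_t,Y_t)+\sum_{\tau<t\le T}\Big(\tfrac12\mathbf 1\{X_t=2\}+\tfrac12\mathbf 1\{Y_t=2\}-h\Big).$$
The event $\{t\le\tau\}$ is determined before period $t$, and both kinds of summand have conditional mean $p/2$. Thus $W_{OB}=p/2$.

Under FB, hold each arriving (supply, demand) pair of types $(2,0)$ in a queue. When a pair $(0,1)$ arrives and this queue is nonempty, form the matches $(2,1)$ and $(0,0)$. Treat $(0,2)$ and $(1,0)$ symmetrically in a second queue. Match all other pairs on arrival.

Every type-2 agent then contributes $1/2$, so the payoff rate is $p$. Each queue is a birth–death chain with up probability $p/2$ and down probability $\frac12(\frac12-p)$. Its stationary mean is $p/(\frac12-2p)\le4p$. With two queues and two agents per pair, the waiting cost is at most $16ph=8p^2$. $\square$
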